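\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Question}[Theorem]{Question}
\newtheorem{lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cc}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\gD}{\Delta}
\DeclareMathOperator{\actdim}{actdim}
\DeclareMathOperator{\updim}{updim}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\lcm}{lcm}
\numberwithin{equation}{section}
\title{The action dimension of products of surface amalgams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Kapovich--Kleiner and Hruska--Stark--Tran studied groups $G$ obtained by attaching an annulus to hyperbolic surfaces by maps of degrees $m$ and $n$. Schreve proved that $G^k$ has action dimension at least $3k+1$ when one of the degrees is divisible by $4$, and asked for the exact value. We compute it for all $m$, $n$ and $k$. It is $4k$ in Schreve's case, and in general it is $3k$, $3k+1$ or $4k$. In particular, action dimension is not additive under direct products, and passing to a finite index subgroup of a torsion-free group can lower it by an arbitrarily large amount. We also compute it for powers of many Baumslag--Solitar groups.

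\medskip
\noindent\textbf{AMS classification numbers}. Primary: 20F65, 57S30. Secondary: 57Q35, 55R80.
\end{abstract}

\section{Introduction}

The \emph{action dimension} $\actdim(G)$ of a group $G$ is the least dimension of a contractible topological manifold on which $G$ acts properly discontinuously. It was introduced by Bestvina, Kapovich and Kleiner \cite{bkk}, who bounded it from below by a coarse form of the van Kampen obstruction. Their bound applies equally to the \emph{uniformly proper dimension} $\updim(G)\le\actdim(G)$, a quasi-isometry invariant in which actions are replaced by uniform embeddings. So it cannot distinguish a group from its finite index subgroups.

Two families of $2$-dimensional groups have served as test cases for finer methods. In both, an annulus is attached to curves $\gamma$ and $\gamma'$ by covering maps of degrees $m\ge1$ and $n\ge1$.
\begin{itemize}
\item In the \emph{HST family} of Hruska, Stark and Tran \cite{hst}, the curves are essential simple closed curves on two disjoint closed orientable hyperbolic surfaces, one on each.
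\item In the \emph{KK family} of Kapovich and Kleiner \cite{kk}, the two curves form the boundary of a compact connected orientable hyperbolic surface. We exclude $m=n=1$, which gives a closed surface.
\end{itemize}
We write $X_{mn}$ for any of these complexes and $G_{mn}$ for its fundamental group. Most of the $G_{mn}$ are not $3$-manifold groups, although every group in the HST family is virtually a $3$-manifold group \cite[Theorems 1.1 and 1.2]{hst}. The proofs that they are not rest on separation in codimension one, which is unavailable in a product. Schreve posed the following problem.

\begin{Question}[\cite{s}]
Determine $\actdim(G^k)$ when $G=G_{mn}$, and when $G$ is a Baumslag--Solitar group.
\end{Question}

The answer lies between $3k$ and $4k$. Using a coarse Wu invariant, Schreve showed that $\actdim(G_{mn}^k)\ge 3k+1$ if $4$ divides $m$ or $n$ \cite[Theorem 1.2]{s}. His invariant can exceed the bound of \cite{bkk} by at most one, and we know of no later improvement of either bound.

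We answer the first part of the question completely. Consider the condition
\begin{equation}\tag{$*$}
\begin{gathered}
m\text{ is even and }\tfrac m2[\gamma]=0\text{ in }H_1(G_{mn};\zz/2),\text{ or}\\
n\text{ is even and }\tfrac n2[\gamma']=0\text{ in }H_1(G_{mn};\zz/2).
\end{gathered}
\end{equation}
It holds exactly when $4$ divides one of the degrees, or an even degree is attached to a separating curve in the HST family, or $m+n$ is odd in the KK family.

\begin{Theorem}\label{t:main}
For $G=G_{mn}$ in either family and every $k\ge1$,
\[
\actdim(G^k)=\begin{cases}
4k&\text{if $(*)$ holds,}\\
3k&\text{if $(*)$ fails and $m,n\le2$,}\\
3k&\text{if $\gcd(mn,6)=1$ and $k\ge3$,}\\
3k+1&\text{otherwise.}
\end{cases}
\]
A product of $k$ groups from the two families, of which exactly $\ell\ge1$ satisfy $(*)$, has action dimension $3k+\ell$.
\end{Theorem}

For three hyperbolic groups in the HST family the values are as follows.
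\[
\begin{array}{c|ccccc}
k&1&2&3&4&5\\\hline
G_{1,3}&4&7&10&13&16\\
G_{1,4}&4&8&12&16&20\\
G_{1,5}&4&7&9&12&15
\end{array}
\]
Each of these powers has a finite index subgroup of action dimension $3k$. The second row therefore shows that $\actdim-\updim$ is unbounded on torsion-free groups. The other rows show that the inequality $\actdim(G\times H)\le\actdim(G)+\actdim(H)$ can be strict for these examples, which was also left open in \cite{s}. The last row shows that Schreve's lower bound is false without some hypothesis on the degrees, even for groups that are not $3$-manifold groups.

For $BS(m,n)=\langle t,\gamma\mid t\gamma^mt^{-1}=\gamma^n\rangle$ our answer is partial. Let $v_p$ be the $p$-adic valuation.

\begin{Theorem}\label{t:bs}
Let $G=BS(m,n)$ with $m,n\ge2$.
\begin{enumerate}
\item If $v_2(m)\ne v_2(n)$, then $\actdim(G^k)=4k$. If $m+n$ is odd, every finite index subgroup of $G^k$ also has action dimension $4k$.
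\item If $v_2(m)=v_2(n)\le1$, then $\actdim(G^k)$ is $3k$ or $3k+1$. It is $3k+1$ if $v_3(m)\ne v_3(n)$, and it is $3k$ if $\gcd(mn,6)=1$ and $k\ge3$.
\end{enumerate}
\end{Theorem}

As in \cite{kk,hst,s}, the lower bounds come from elements that permute half-planes with a common boundary. The role of a square that exchanges two half-planes and preserves a third was found by Schreve. We replace his Wu invariant by the whole equivariant Euler class of the diagonal, a classical tool of embedding theory \cite{wu}, and gain a dimension from each factor. The bound $3k+1$ needs three further arguments. One is a mod $3$ Borsuk--Ulam argument, suggested by the theorem of Cohen and Lusk \cite{cl}. Another is a secondary obstruction on triples of points. The last, for $k=2$, combines the coarse Alexander duality of \cite{kk} with Stallings' method of passing from homology to nilpotent quotients \cite{st}.

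For the upper bounds we fold $X_{mn}^k$ locally onto $\rr^{2k}$ and separate its sheets in $k$ or $k+1$ further directions. This is a lifting problem of Haefliger--Weber type, like those studied for generic maps by Melikhov \cite{mel}, and we solve it directly by obstruction theory. The primes $2$ and $3$ play a parallel role in work of Gon\c calves, Guaschi and Ocampo \cite{ggo1,ggo2}: the torsion of the braid group modulo the second, respectively third, lower central subgroup of the pure braid group is odd, respectively prime to $6$. The case $k=2$ may be compared with Graff's theorem that homotopy braid groups are torsion-free \cite{graff}. We do not use these results.

Section \ref{s:back} sets up notation. Sections \ref{s:obs} and \ref{s:two} prove the lower bounds, and Section \ref{s:thick} constructs the manifolds. Theorems \ref{t:main} and \ref{t:bs} are deduced in Section \ref{s:ex}.

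\section{Background}\label{s:back}

\subsection{Surface complexes and books}

A \emph{surface complex} is a connected aspherical complex $X=C\cup_\pi\Sigma$, where $\Sigma$ is a compact surface, $C$ is a closed $1$-manifold, and $\pi:\partial\Sigma\to C$ is a PL covering map. Neither $\Sigma$ nor $C$ need be connected. We lift a length metric on $X$ to the universal cover $\widetilde X$.

A \emph{star} $T$ is a finite union of at least three rays $e_0,e_1,\dots$ with a common origin. We write points of $T\times\rr$ as $(a,r,s)$, where $r$ is the coordinate on $e_a$. The \emph{height} $h$ is $-r$ on $e_0$ and $r$ on the other rays. The product metric on $T\times\rr$, or on a product of such spaces, is called \emph{flat}.

\begin{definition}
A \emph{book} is an embedded copy $Y\subset\widetilde X$ of $T\times\rr$ on which flat distance is bounded above by an increasing function of the distance in $\widetilde X$. Its \emph{pages} are the sets $e_a\times\rr$. An element $g\in\pi_1X$ \emph{acts on $Y$ by the permutation} $\sigma$ if, after rescaling $s$,
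\[g(a,r,s)=(\sigma a,r,s+1).\]
It \emph{flips} $Y$ if there are three pages $0,1,2$ and $\sigma=(1\,2)$.

The book is \emph{convex} if $\widetilde X$ is CAT(0), $Y$ is closed and convex, and, for the metric of $\widetilde X$, the projection $Y\to T$ is $1$-Lipschitz and is an isometry on each $T\times\{s\}$.
\end{definition}

Through Section \ref{s:two}, $X_1,\dots,X_k$ are surface complexes, $G_i=\pi_1X_i$, $G=\prod G_i$ and $EG=\prod\widetilde X_i$. The group $G$ acts properly, hence freely, on a contractible $d$-manifold $M$, which we take without boundary. To prove that $d>d_0$ it suffices to exclude $d=d_0$, since $M$ can be multiplied by $\rr$.

Fix an equivariant map $\rho:EG\to M$. By cocompactness, $\rho$ is proper and its fibers have uniformly bounded diameter. Given books $Y_i\subset\widetilde X_i$, put $Y=\prod Y_i$. The fibers of $\rho|_Y$ have uniformly bounded flat diameter.

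\subsection{Cohomology near the diagonal}

We abbreviate $H^*(A,A-B)$ to $H^*(A|B)$, write $H_\Gamma^*$ for Borel cohomology, and let $\gD$ denote the thin diagonal in any power of a space. We use the following consequence of the Serre spectral sequence repeatedly:
\begin{equation}\label{e:bottom}
\text{if $H^j(A|B)=0$ for $j<N$, then }H^N_\Gamma(A|B)=H^N(A|B)^\Gamma.
\end{equation}

Projection to the first factor shows that $H^*(M^j|\gD;\zz)$ is a single $\zz$ in degree $(j-1)d$. Let $U$ be a generator for $j=2$. Then $U_{12}U_{23}$ is a generator for $j=3$, where subscripts indicate pullback by coordinate projections. By \eqref{e:bottom}, these \emph{Thom classes} have unique equivariant extensions for any group preserving them. The image of such an extension in absolute cohomology is its \emph{Euler class}.

For the cyclic shift of $M^j$, restriction to a Euclidean chart identifies the Euler class with that of $d$ copies of the reduced regular representation. For $j=2$ it is $t^d$, where $t$ generates $H^1(\zz/2;\zz/2)$. For $j=3$ it is $\pm y^d$, where $y$ generates $H^2(\zz/3;\zz)$.

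Let $\delta:Y^j\to[0,\infty)$ be the maximum of some of the flat distances between coordinates. Dilating $Y$ shows that $\{\delta>R\}\subset\{\delta>0\}$ is a homotopy equivalence. We use this to identify the cohomology groups of $Y^j$ relative to these two sets, equivariant or not. Taking $R$ large gives maps
\[\rho^*:H^*_\Gamma(M^j|\gD)\to H^*_\Gamma(Y^j|\gD)\]
for any group $\Gamma$ generated by elements of $G$ preserving $Y$ and permutations of the coordinates. The same applies to $\gD\times\gD\subset M^4$. These maps respect cup products.

\begin{lemma}\label{l:book}
For a book $Y_i$, the group $H^*(Y_i^2|\gD;\zz)$ is concentrated in degree $3$. There it is the group of integer functions $(x_{ab})$ on ordered pairs of distinct nonzero labels, modulo constants. For any $\beta>0$, the indicator function of $(a,b)$ is dual to the line
\[\Lambda_{ab}(\beta)=\{((a,\beta,s),(b,\beta,s)):s\in\rr\}.\]
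\end{lemma}

\begin{proof}
The factor $\rr$ shifts degrees by one. The space $T^2-\gD$ deformation retracts to the link of the origin in $\bigcup_{a\ne b}e_a\times e_b$. This is a graph with an edge for each ordered pair $a\neq b$. The edges involving $0$ form two disjoint trees containing all the vertices, and every other edge joins the two trees. This gives the cohomology. A point in $e_a\times e_b$ is dual to the corresponding edge.
\end{proof}

So $H^*(Y^2|\gD)$ is the tensor product of these groups, in degree $3k$.

A \emph{tournament} on a set is an antisymmetric function $\eps_{ab}=\pm1$ on pairs of distinct elements. Given a tournament on the nonzero labels of a book, extend it by zero to all other pairs, and define
\[D_\eps(x,x')=\bigl(h-h',\ s-s',\ \eps_{aa'}\min(r,r')\bigr)\in\rr^3\]
for $x=(a,r,s)$ and $x'=(a',r',s')$. This map is antisymmetric and vanishes exactly on $\gD$. The preimage of $(0,0,1)$ shows that it pulls a generator of $H^3(\rr^3|0)$ back to the indicator function of $\{\eps_{ab}=1\}$. For three pages, this class generates $H^3(Y_i^2|\gD)\cong\zz$, and a flip changes the sign of the last coordinate of $D_\eps$.

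We will evaluate such classes by counting preimages. Suppose that $\Psi$ is a section of a vector bundle whose norm is proper on the support of a locally finite cycle $z$. Then the pulled back Thom class takes on $z$ the value given by the number of solutions of $\Psi=v$, counted with local degrees, for any bounded section $v$ giving isolated solutions. In our cases properness holds because $\Psi$ is homogeneous on a bundle of cones over a compact base and vanishes only at the cone points.

\section{Equivariant obstructions}\label{s:obs}

\subsection{Null-homologous flips}

The case $\ell=0$ of the next theorem is the bound of \cite{bkk}.

\begin{Theorem}\label{t:flip}
Let each $Y_i$ be a book with three pages. Suppose that for $1\le i\le\ell$ it is flipped by an element $g_i$ which is trivial in $H_1(G_i;\zz/2)$. Then $d\ge3k+\ell$. If $d=3k$, then $\rho^*U\ne0$ in $H^{3k}(Y^2|\gD;\zz/2)$.
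\end{Theorem}

\begin{proof}
Use $\zz/2$ coefficients. Let $\Gamma=\langle g_1,\dots,g_\ell\rangle\cong\zz^\ell$, whose cohomology is an exterior algebra on the dual classes $u_i$. By the K\"unneth formula, $H^*(G)\to H^*(\Gamma)$ vanishes in positive degrees. The Euler class of $U$ in $H^*(G\times\zz/2)=H^*(G)[t]$ therefore restricts to $t^d\in H^*(\Gamma)[t]$.

The product of the maps $D_\eps$ is an equivariant map from $Y^2$ to a representation of $\Gamma\times\zz/2$ on $\rr^{3k}$. It induces an isomorphism $H^*(\rr^{3k}|0)\to H^*(Y^2|\gD)$. Hence $H^*_{\Gamma\times\zz/2}(Y^2|\gD)$ is a free $H^*(\Gamma)[t]$-module on the Thom class of this representation. Writing $\rho^*U$ as $f$ times that class and passing to Euler classes gives
\[t^d=f\cdot t^{3k-\ell}\prod_{i=1}^{\ell}(t+u_i).\]
Invert $t$. Since $u_i^2=0$, we find $f=t^{d-3k}\prod(1+u_i/t)$. This contains the term $u_1\cdots u_\ell\,t^{d-3k-\ell}$, and $f$ is a polynomial, so $d\ge3k+\ell$. If $d=3k$, then $\ell=0$ and $f=1$, which gives the last statement.
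\end{proof}

\subsection{Cycles of length three}

\begin{Theorem}\label{t:three}
Suppose that each $Y_i$ has pages $0,1,2,3$, and that some $g_i\in G_i$ acts on it by $(1\,2\,3)$. Then $d\ge3k+1$.
\end{Theorem}

\begin{proof}
Suppose $d=3k$. Replacing $g_i$ by $g_i^4$, we may assume that $\Gamma=\langle g_1,\dots,g_k\rangle$ preserves the orientation of $M$. We compute
\[\mu=\rho^*(U_{12}U_{23})\in H^{6k}_\Gamma(Y^3|\gD;\zz)\]
in two ways.

\emph{The class $\mu$ is zero.} By \eqref{e:bottom} and Lemma \ref{l:book}, $\rho^*U$ is a sum of cross products of invariant classes on the factors. An invariant class on $Y_1^2$ is represented by an invariant function $(x_{ab})$: if $g_1$ changes the function by a constant $c$, then $3c=0$. So for every $\beta>0$ the class is equivariantly dual to a weighted union of the lines $\Lambda_{ab}(\beta)$. Given two such classes $U'$ and $U''$, use $\beta=1$ for the first and $\beta=2$ for the second. The supports of $U'_{12}$ and $U''_{23}$ are then disjoint. Thus $U'_{12}U''_{23}=0$, and $\mu=0$.

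\emph{The class $\mu$ is nonzero mod $3$.} First consider one factor. For $a=1,2,3$ let $P_a=(e_0\cup e_a)\times\rr$, oriented by $(h,s)$, and put
\[z_i=P_1\times P_2\times P_3+P_2\times P_3\times P_1+P_3\times P_1\times P_2\pmod 3.\]
This locally finite cycle is invariant under $g_i$ and under the cyclic shift. Its support $Q_i\subset Y_i^3$ is contractible and omits the open cell where all three points have negative height. So $Q_i\cap\gD$ is the line $r=0$, and $z_i$ gives a shift-invariant relative $6$-cycle of $(Q_i,Q_i-\gD)/\langle g_i\rangle$.

Write $\omega^x=e^{2\pi\sqrt{-1}x/3}$. For a triple of points $(a_j,r_j,s_j)$ of heights $h_j$, let $\bar s$ be the mean of the $s_j$, and define
\[\Psi=\sum_{j=1}^3\omega^{-j}\bigl(h_j,\ s_j,\ \max(h_j,0)\,\omega^{a_j-\bar s}\bigr)\in\cc^3.\]
This map is $g_i$-invariant, and the shift multiplies it by a primitive cube root of unity. Its first two coordinates vanish exactly when the $h_j$ agree and the $s_j$ agree. At such a point of $Q_i-\gD$ the height is positive, the labels are $(a,a+1,a+2)$ in the cyclic order $1,2,3$, and the last coordinate is $3r\omega^{a-1-s}$. Hence $\Psi|_{Q_i}$ vanishes only on $\gD$. Moreover $(0,0,1)$ has a single preimage modulo $g_i$, of local degree $\pm1$. Pulling back the Thom class of $\cc^3$ gives
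\[\psi_i\in H^6_{\langle g_i\rangle\times\zz/3}(Q_i|\gD;\zz/3)\]
with Euler class $\pm y^3$ and $\langle\psi_i,z_i\rangle=\pm1$.

Let $Q$, $z$ and $\psi$ be the products of the $Q_i$, $z_i$ and $\psi_i$. Slant product with the invariant cycle $z$ is an $H^*(\zz/3;\zz/3)$-linear map
\[\textstyle\int_z:H^*_{\Gamma\times\zz/3}(Q|\gD;\zz/3)\to H^{*-6k}(\zz/3;\zz/3).\]
Up to sign, its value on a product of classes from the factors is the product of the values of the $\int_{z_i}$. Let $u_i\in H^1(\Gamma)$ be dual to $g_i$. Each $\int_{z_i}u_i\psi_i$ has degree one, and products of degree one classes vanish in $H^*(\zz/3;\zz/3)$. Therefore
\begin{equation}\label{e:int}
\textstyle\int_z\psi=\pm1,\qquad \int_z c\,\psi=0\quad\text{for }c\in H^{j}(\Gamma;\zz/3),\ j\ge2.
\end{equation}

The class $\mu$ has an integral $\Gamma\times\zz/3$-equivariant extension $\widetilde\mu$, pulled back from $M^3$. The integral cohomology of $\zz/3$ lies in even degrees, so its Euler class has the form
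\[e=\pm y^{3k}+\sum_{j\ge1}c_{2j}\,y^{3k-j},\qquad c_{2j}\in H^{2j}(\Gamma).\]
Reduce mod $3$ and restrict to $Q$. In a product of two relative classes of the same pair, either one may be replaced by its absolute image. So $\pm y^{3k}\widetilde\mu=\widetilde\mu\psi=e\psi$. By \eqref{e:int}, $y^{3k}\int_z\widetilde\mu=\pm y^{3k}$. Thus $\langle\mu,z\rangle\ne0$, a contradiction.
\end{proof}

\subsection{A secondary obstruction}

\begin{Theorem}\label{t:sec}
Let the books $Y_i$ be convex. Suppose that $Y_1$ has pages $0,\dots,p$ for an odd prime $p$, that $g_1\in G_1$ acts on it by $(1\,2\cdots p)$, and that $g_i\in G_i$ flips $Y_i$ for $i\ge2$. Then $d\ge3k+1$.
\end{Theorem}

We use $\zz/2$ coefficients and put $\Gamma=\langle g_2,\dots,g_k\rangle$. For $Z=Y$ or $M$, let $Z^4_\tau$ be the mapping torus of
\[\tau(y_1,y_2;y_3,y_4)=(y_4,y_3;y_1,y_2).\]
We write $\gD\times\gD$ also for the mapping torus of that subset. Let $\Omega\in H^{2d}_\Gamma(M^4_\tau|\gD\times\gD)$ be the unique extension of $U\times U$.

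Suppose that we have a continuous equivariant choice of a path between any two points of $Z$, constant when the points agree. Consider the three moves
\begin{equation}\label{e:moves}
\begin{aligned}
(x_1,x_2;x_2,x_3)&\to(x_1,x_2;x_1,x_3)\\
&\to(x_3,x_2;x_1,x_3)\to(x_3,x_2;x_1,x_2).
\end{aligned}
\end{equation}
In each, one entry travels along the chosen path between the two entries of the other pair. The last quadruple is $\tau$ of the first. So we get a map $f_Z:Z^3\times S^1\to Z^4_\tau$, under which the preimage of $\gD\times\gD$ is $\gD\times S^1$. In $Y$ we use flat segments. In $M$ a $G$-equivariant choice exists, because the action is free and proper and $M$ is contractible.

\begin{lemma}\label{l:vanish}
The slant product $(f_Y^*\rho^*\Omega)/[S^1]\in H^{2d-1}_\Gamma(Y^3|\gD)$ is zero.
\end{lemma}

\begin{proof}
The class $(f_M^*\Omega)/[S^1]$ lies in $H_\Gamma^{2d-1}(M^3|\gD)=0$. So it suffices to show $f_Y^*\rho^*\Omega=\rho^*f_M^*\Omega$.

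Any equivariant family of paths from $\rho x$ to $\rho x'$, indexed by $(x,x')\in Y^2$, defines a map $Y^3\times S^1\to M^4_\tau$ by \eqref{e:moves}. This map sends triples of large diameter off $\gD\times\gD$ provided the following holds: if $\rho x=\rho x'$ and the path passes through $\rho x''$ with $x''\in Y$, then the flat distance from $x$ to $x''$ is uniformly bounded. We must join our two families through families satisfying this with a common bound.

First deform the flat segments to the geodesics of $EG$, which lie in $Y$, by the flat straight-line homotopy. If $\rho x=\rho x'$, then both paths, and hence the homotopy, lie in a flat ball of bounded radius about $x$. Next deform the $\rho$-images of the geodesics of $EG$ to the chosen paths in $M$, relative to endpoints and $G$-equivariantly over $EG^2$. The set $\{\rho x=\rho x'\}\subset EG^2$ is cocompact and $\rho$ is proper. So during this deformation $x''$ is at bounded distance from $x$ in $EG$, and hence in the flat metric.
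\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sec}]
Suppose $d=3k$. For $i\ge2$ the group $H^3(Y_i^2|\gD)$ has one nonzero element $U_i$. So $\rho^*U=U_1\times\dots\times U_k$ for a unique class $U_1=(x_{ab})$, which is $g_1$-invariant. By Theorem \ref{t:flip}, $U_1$ is nonzero on the pages $0,a,b$, that is, $x_{ab}+x_{ba}=1$. Thus $U_1$ comes from a tournament $\eps$ on $\{1,\dots,p\}$, unique up to sign. As $p$ is odd, $g_1$ preserves $\eps$. So $\eps$ is not a linear order, and after relabeling $\eps_{12}=\eps_{23}=\eps_{31}=1$.

Each $U_i$ is now represented by a map $D_\eps$. The pair $(D_\eps(y_1,y_2),D_\eps(y_3,y_4))$ intertwines $\tau$ with $(v,v')\mapsto(-v',v)$. By \eqref{e:bottom}, $\rho^*\Omega$ is the product of the $k$ Thom classes pulled back by these pairs. Pull the $i$th one back to $Y_i^3\times S^1$, and write it as $\mu_i\times1+o_i\times\theta$, where $\theta$ generates $H^1(S^1)$. We will find a relative $5$-cycle $z_1$ of $Y_1^3$ with $\langle o_1,z_1\rangle=1$, and for $i\ge2$ relative $6$-cycles $z_i$ of $Y_i^3/\langle g_i\rangle$ with $\langle\mu_i,z_i\rangle=1$. Then $f_Y^*\rho^*\Omega$ is nonzero on $z_1\times\dots\times z_k\times S^1$, contradicting Lemma \ref{l:vanish}.

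For $i\ge2$, let $P_a=(e_0\cup e_a)\times\rr$, take $\eps_{12}=1$, and put
\[z_i=P_1\times P_1\times P_2+P_2\times P_2\times P_1.\]
This is $g_i$-invariant, and its support meets $\gD$ only in the line $r=0$. We count the solutions of the equivariant equations
\[D_\eps(x_1,x_2)=(0,0,\cos\pi s_1),\qquad D_\eps(x_2,x_3)=(0,0,\sin\pi s_1).\]
The three points must have the same $s$ and the same positive height. Modulo $g_i$ the only solution has labels $(1,1,2)$, $s=1/2$ and $r=1$. Its local degree is $\pm1$, so $\langle\mu_i,z_i\rangle=1$.

For $i=1$, put
\[z_1=(e_0\cup e_1)\times(e_0\cup e_2)\times(e_1\cup e_3)\times\{s_1=0\}\subset T^3\times\rr^3,\]
which meets $\gD$ in one point. Insert a pause after each move in \eqref{e:moves}. We count the solutions on $z_1\times S^1$ of
\[D_\eps(y_1,y_2)=(0,0,\beta),\qquad D_\eps(y_3,y_4)=(0,0,\beta').\]
Here $(\beta,\beta')$ equals $(1,2)$, $(2,1)$ and $(1,2)$ during the three moves, and varies linearly during the pauses. It ends at $(-2,1)$, as $\tau$ requires.

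During a move, the stationary pair must have $r=1$. The traveling point then has $r\le1$, whereas its equation requires $r=2$. During the first two pauses the second pair is $(x_1,x_3)$, on which $\eps\le0$, whereas $\beta'>0$. So neither gives a solution.

During the last pause the pairs are $(x_3,x_2)$ and $(x_1,x_2)$. Then $x_1$ and $x_2$ lie on pages $1$ and $2$, and all three points have $s=0$ and $r=\beta'$. We need $\beta=\beta'$ if $x_3$ is on page $1$, and $\beta=-\beta'$ if it is on page $3$. The segment from $(1,2)$ to $(-2,1)$ misses the first line and crosses the second once, transversely. Hence $\langle o_1,z_1\rangle=1$.
\end{proof}

\section{Coarse complements in codimension two}\label{s:two}

\begin{Theorem}\label{t:two}
Let $k=2$, and let $Y_1$ and $Y_2$ be convex books with pages $0,\dots,p$, where $p$ is an odd prime. If some $g\in G_1$ acts on $Y_1$ by $(1\,2\cdots p)$, then $d\ge7$.
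\end{Theorem}

We use these facts about pro-$p$ groups \cite[Chapter I]{serre}. Continuous cohomology with finite trivial coefficients takes inverse limits to direct limits. A pro-$p$ group with $H^2(\,\cdot\,;\zz/p)=0$ is free. A homomorphism to a free pro-$p$ group is an isomorphism if it is one on $H^1(\,\cdot\,;\zz/p)$. The contradiction will come from the next lemma.

\begin{lemma}\label{l:alg}
Let $F$ be a free pro-$p$ group of rank $p$, and let $x\in F$ be nonzero in $H_1(F;\zz/p)$. There are no automorphisms $\alpha_1,\alpha_2$ fixing $x$ such that $\alpha_1^p=\alpha_2^p$, $\alpha_1$ is trivial on $F^{ab}$, and $\alpha_2$ cyclically permutes a basis of $H_1(F;\zz/p)$.
\end{lemma}

\begin{proof}
Let $F=F_1\supset F_2\supset\cdots$ be the closed lower central series, and let $A_j$ consist of the automorphisms trivial on $F/F_{j+1}$. The $A_j$ form a central series of $A_1$ with trivial intersection, and $A_j/A_{j+1}$ embeds in the torsion-free group $\operatorname{Hom}(F^{ab},F_{j+1}/F_{j+2})$. So $A_1$ is residually torsion-free nilpotent, and roots in it are unique. Applied to $\alpha_1$ and $\alpha_2\alpha_1\alpha_2^{-1}$, this shows that $\alpha_1$ and $\alpha_2$ commute. Hence $\phi=\alpha_2\alpha_1^{-1}$ satisfies $\phi^p=1$. A suitable $\phi$-orbit $y_1,\dots,y_p$ is a basis of $H_1(F;\zz/p)$, and hence of $F$.

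Since $\phi x=x$, the class of $x$ is $c\sum[y_j]$ with $c\ne0$. Expand $x$ as a noncommutative power series over $\zz/p$ by $y_j\mapsto1+Z_j$. Add up the coefficients of the monomials containing each $Z_j$ exactly once. Letting the variables commute shows that the sum is $c^p\ne0$. But $\phi$ permutes these monomials in orbits of size $p$ and preserves their coefficients, so the sum is zero.
\end{proof}

Suppose now that $d=6$. Replacing $g$ by $g^{p+1}$, we may assume that it preserves the orientation of $M$. Give $M$ a proper invariant metric, so that $\rho$ is a coarse embedding. In this section $Y=T\times T\times\rr^2$ carries the metric of $EG$. A \emph{subcomplex} of $Y$ is the product of $\rr^2$ with a union of products of rays and origins in $T\times T$. Since the books are convex, the distance to a subcomplex can be measured in $T\times T$. For a subcomplex $B$, let $d_B:M\to\rr$ be the distance to $\rho(B)$, and let $N_R(B)=\{d_B\le R\}$.

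Put $L_a=e_0\cup e_a$, and let $e_0^\circ$ be the open ray. Suppressing the factor $\rr^2$, define
\[O_0=e_0^\circ\times e_0^\circ,\quad O_1=e_0^\circ\times T,\quad O_2=T\times e_0^\circ,\quad\Theta=\bigcup_{a=1}^pL_a\times L_a.\]
The link of $\Theta$ in $T\times T$ is a graph made of $p+1$ arcs with common endpoints. All four sets have Borel--Moore homology only in degree $4$. The classes $[L_a\times L_a]$ form a basis of $H_4^{BM}(\Theta)$. They restrict to bases for $O_1$ and $O_2$, and each restricts to the generator for $O_0$. The element $g$ acts trivially on the groups of $O_0$ and $O_1$, and cyclically permutes the basis for $O_2$. Its power $g^p$ preserves $\Theta$.

\begin{lemma}\label{l:dual}
For $A\in\{O_0,O_1,O_2,\Theta\}$ there are decreasing sequences of open sets $W_i(A)\subset M$ such that
\[W_i(O_0)\subset W_i(O_1)\cap W_i(O_2),\qquad W_i(O_1)\cup W_i(O_2)\subset W_i(\Theta),\]
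the $W_i(O_j)$ are $g$-invariant, and the $W_i(\Theta)$ are $g^p$-invariant. With coefficients in $\zz$ or $\zz/p^e$, there are isomorphisms
\[\varinjlim_i\widetilde H^j(W_i(A))\cong H^{BM}_{5-j}(A)\]
which respect these actions and take the inclusions to restriction maps.
\end{lemma}

\begin{proof}
Choose an equivariant map $\phi_0:M\to EG$ and an equivariant homotopy from the identity of $M$ to $\rho\phi_0$. Let $\phi:M\to Y$ be $\phi_0$ followed by nearest point projection. Continuing along geodesics gives a homotopy from the identity to $\rho\phi$. Metric neighborhoods of $\rho(EG)$ are cocompact, so the track of $x\in M$ has diameter at most $\kappa(d_Y(x))$, for some continuous increasing $\kappa$.

Let $B$ be a subcomplex. Then $\phi(N_R(B))$ lies in a bounded neighborhood of $B$. Moving both star coordinates a fixed distance toward the origin pushes this neighborhood into $B$, by a bounded homotopy preserving $B$. We obtain proper maps $N_R(B)\to B$ which are inverse to $\rho|_B$ up to proper homotopy, once $R$ is allowed to increase. So
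\begin{equation}\label{e:bm}
\varinjlim_R H_*^{BM}(N_R(B))=H_*^{BM}(B).
\end{equation}
For $N$ closed in an oriented $6$-manifold $V$, duality gives a natural isomorphism $H^{j+1}(V|N)\cong H_{5-j}^{BM}(N)$ \cite[Chapter V]{bredon}. We may therefore take $W_i(\Theta)=M-N_i(\Theta)$.

For $O\in\{O_0,O_1,O_2\}$, let $B=Y-O$ and put
\[V_i=\{x\in M:d_B(x)>f_i(d_Y(x))\},\qquad W_i(O)=V_i-N_i(Y).\]
The positive continuous increasing functions $f_i$ are the same for all three sets, and are chosen inductively. Given $f_i$, choose $R$ so that $\rho$ maps the contractible set $O'=\{y\in Y:\operatorname{dist}(y,B)>R\}$ into $V_i$. Put
\[f_{i+1}(t)=f_i(t+\kappa(t))+\kappa(t)+c_i,\qquad c_i\ge1.\]
The track of a point of $V_{i+1}$ stays in $V_i$, and for large $c_i$ we have $\phi(V_{i+1})\subset O'$. So $V_{i+1}\subset V_i$ is null-homotopic, and
\[\varinjlim\widetilde H^j(W_i(O))=\varinjlim H^{j+1}(V_i,W_i(O))=\varinjlim H^{BM}_{5-j}(N_i(Y)\cap V_i).\]
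The closed sets $N_i(Y)-V_i$ increase with $i$, and lie between $N_{\min(i,f_i(0))}(B)$ and $N_{f_i(i)}(B)$. By \eqref{e:bm}, the exact sequence of a closed subset and the five lemma, the last limit is $H^{BM}_{5-j}(Y-B)$. All the identifications are induced by $\rho$, inclusions and duality, so they are natural.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
Since $\varinjlim\widetilde H^0(W_i(A);\zz)=0$, one component of $W_i(A)$ contains all sufficiently late terms of the sequence. Replace $W_i(A)$ by that component. Choose a base ray which eventually lies in each $W_i(O_0)$. Let $\Pi(A)$ be the inverse limit of the pro-$p$ completions of the groups $\pi_1W_i(A)$.

A connected manifold and the pro-$p$ completion of its fundamental group have the same $H^1$ with coefficients $\zz/p^e$. The group $H^2(\,\cdot\,;\zz/p)$ of the completion injects into that of the manifold, because a splitting of a central extension over the discrete group extends to the completion. So Lemma \ref{l:dual} shows that each $\Pi(A)$ is free, with $H^1(\Pi(A);\zz/p^e)=H_4^{BM}(A;\zz/p^e)$. In the commutative square
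\[\begin{array}{ccc}\Pi(O_0)&\longrightarrow&\Pi(O_1)\\ \downarrow&&\downarrow\\ \Pi(O_2)&\longrightarrow&\Pi(\Theta)\end{array}\]
the group $F=\Pi(\Theta)$ has rank $p$, and both maps into it are isomorphisms. Also $\Pi(O_0)$ has rank one, and the image $x\in F$ of a generator is nonzero in $H_1(F;\zz/p)$.

The completed sets of paths in $W_i(O_0)$ from the base ray to its $g$-translate are compact and nonempty, so we may choose an element of their inverse limit. With this choice, $g$ induces compatible automorphisms of $\Pi(O_0)$, $\Pi(O_1)$ and $\Pi(O_2)$. The first is trivial on $H^1(\,\cdot\,;\zz/p^e)$ for every $e$, so it is the identity. Transport the other two to automorphisms $\alpha_1$ and $\alpha_2$ of $F$. Both fix $x$. Their $p$th powers agree, since each is induced by the action of $g^p$ on the $W_i(\Theta)$ with the same concatenated base path. By the action of $g$ on Borel--Moore homology, $\alpha_1$ is trivial on $F^{ab}$ and $\alpha_2$ cyclically permutes a basis of $H_1(F;\zz/p)$. This contradicts Lemma \ref{l:alg}.
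\end{proof}

\section{Thickening products}\label{s:thick}

Let $X=C\cup_\pi\Sigma$ be a surface complex. Give each component of $\partial\Sigma$ a sign. This lifts $\pi$ to a covering $\partial\Sigma\to\widehat C=C\times\{\pm\}$, possibly with some empty fibers. Points in the same fiber are called \emph{parallel}.

\begin{definition}
A \emph{spacing of rank $q$} on $X$ consists of such signs, a sum $V$ of $q$ flat Euclidean line bundles over $X$, and a continuous antisymmetric function $\nu(e,e')\in V_{\pi(e)}$ of parallel points, nonzero when $e\ne e'$.

It is \emph{exact} if $\nu(e,e')=F(e)-F(e')$ for a PL section $F$ of $\pi^*V$. It is \emph{tame} if $V$ is the trivial line bundle, $\nu(e,e')=\pm1$ for $e\ne e'$, and the monodromy group over each component of $\widehat C$ has order prime to $6$ and acts freely on the fiber.
\end{definition}

Every covering of a circle is realized by a closed braid. So every surface complex has an exact spacing of rank two.

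\begin{Theorem}\label{t:thick}
Let $X_1,\dots,X_k$ have spacings whose ranks sum to $q$. Then $\prod X_i$ is homotopy equivalent to a $(2k+q)$-manifold in each of these cases:
\begin{enumerate}
\item[(a)] all the spacings are exact;
\item[(b)] $k\ge2$ and $q\ge k+1$;
\item[(c)] $k\ge3$ and all the spacings are tame, so that $q=k$.
\end{enumerate}
In particular, $\actdim(\prod\pi_1X_i)\le2k+q$.
\end{Theorem}

\subsection{Separating the sheets}

Let $\widehat X_i=X_i\cup_\pi(\partial\Sigma_i\times[0,\infty))$. Write $r_i$ for the last coordinate, extended by zero on $X_i$, and $\pr:\widehat X_i\to X_i$ for the retraction. Two points are parallel if they are equal, or are $(e,r)$ and $(e',r)$ with $e,e'$ parallel. Points of $\widehat X=\prod\widehat X_i$ are parallel if all their coordinates are. Let $V$ be the bundle $\bigoplus\pr^*V_i$ over $\widehat X$. Its fibers over parallel points are identified.

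\begin{lemma}\label{l:glue}
Suppose that $V$ has a continuous semialgebraic section $F$ which takes different values at distinct parallel points. Then $Z=\prod X_i$ is homotopy equivalent to a $(2k+q)$-manifold.
\end{lemma}

\begin{proof}
Choose a PL collar $\partial\Sigma_i\times[0,3]\subset\Sigma_i$. Define $\kappa_i:X_i\to\widehat X_i$ by $\kappa_i(e,r)=(e,\min(r,2-r))$ for $r\le2$. On the rest of $\Sigma_i$, use the collar to identify $\Sigma_i-\partial\Sigma_i\times[0,2)$ with $\Sigma_i$, and map to $X_i$. With $\kappa=\prod\kappa_i$, we get a section $F\kappa$ of $\kappa^*V$.

Cover $X_i$ by two open sets, each with a map to a surface. The first is the interior of $\Sigma_i$, with the identity map. The second is the neighborhood $\{r<1\}$ of $C_i$, with the map $(e,r)\mapsto(\pi e,\pm r)\in C_i\times\rr$, using the sign of $e$. On the overlap, the second map is a local homeomorphism. We choose piecewise Euclidean metrics making it a local isometry.

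On a product $O$ of such open sets, $\kappa^*V$ is pulled back from a flat bundle over the product of the surfaces. Its total space $N_O$ is a PL manifold of dimension $2k+q$, and $F\kappa$ gives a map $O\to N_O$. This map is injective by the hypothesis on $F$. On overlaps these maps are related by germs of PL isometries, which satisfy the cocycle condition.

Shrink the sets $O$ slightly. For small $\eta$, the open $\eta$-ball $B_z$ about the image of $z\in Z$ is then independent of $O$. Fix a metric on $Z$ and a small $\delta>0$, so that for $\operatorname{dist}(z,z')\le2\delta$ the intersection $B_z\cap B_{z'}$ is defined in a common $N_O$ and is independent of it. By injectivity and compactness, we can decrease $\eta$ so that this intersection is empty when $\delta\le\operatorname{dist}(z,z')\le2\delta$. Glue $B_z$ to $B_{z'}$ along their intersection whenever $\operatorname{dist}(z,z')<\delta$. The choice of $\eta$ makes this an equivalence relation, and it is closed in each $B_z\times B_{z'}$. So the quotient is Hausdorff.

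The centers of the balls form an embedded copy of $Z$. Finitely many balls cover it, and their union is a PL manifold in which $Z$ is a compact semialgebraic set. Compact semialgebraic pairs can be triangulated \cite[Section 9.2]{bcr}, so $Z$ is a deformation retract of an open neighborhood.
\end{proof}

\subsection{Configuration spaces}

For a finite set $S$, let $\Conf_S$ be the space of injections $S\to\rr^q$. Let $P_S$ be the space of antisymmetric functions $S\times S\to\rr^q$ which are nonzero off the diagonal. Taking differences defines a map $\Conf_S\to P_S$. Let $\Phi_S$ be its homotopy fiber. The splitting used below is the standard one for FI$\sharp$-modules \cite{cef}.

\begin{lemma}\label{l:conf}
Let $q\ge3$. Then $\Phi_S$ is $(2q-4)$-connected. If a group $\Gamma$ of order prime to $6$ acts freely on $S$, then $H^i(\Gamma;\pi_j\Phi_S)=0$ for $i>0$ and $j\le2q-2$.
\end{lemma}

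\begin{proof}
Both $\Conf_S$ and $P_S$ are simply connected. Deleting a point and reinserting it far away induces an idempotent of $\pi_j\Conf_S$. These idempotents commute, and permutations of $S$ permute them. Hence
\[\pi_j\Conf_S=\bigoplus_{A\subset S}K_j(A)\]
equivariantly, where $K_j(A)\subset\pi_j\Conf_A$ consists of the classes killed by deleting any one point of $A$. The map to $\pi_jP_S$ is the projection onto the summands with $|A|=2$. So $\pi_j\Phi_S$ is the sum of those with $|A|\ge3$.

Deleting a point of $A$ is a fibration with a section, and its fiber is homotopy equivalent to a wedge of $|A|-1$ spheres $S^{q-1}$ \cite{fn}. The group $K_j(A)$ lies in $\pi_j$ of the wedge and is killed by collapsing any one sphere. By Hilton's theorem \cite{hilton}, $\pi_j$ of the wedge is a sum of groups $\pi_j(S^{w(q-2)+1})$, one for each basic Whitehead product, where $w$ is its length. Only products involving every sphere contribute to $K_j(A)$. Thus $K_j(A)=0$ for $j\le(|A|-1)(q-2)$, which gives the connectivity.

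Since $2q-2\le4(q-2)$, only subsets of size $3$ or $4$ contribute when $j\le2q-2$. The stabilizer of such a subset acts freely on it, and so is trivial. Hence $\pi_j\Phi_S$ is induced from the trivial subgroup of the finite group $\Gamma$, and has no higher cohomology.
\end{proof}

\subsection{Construction of the section}

\begin{proof}[Proof of Theorem \ref{t:thick}]
We construct a section as in Lemma \ref{l:glue}. In case (a), take $F=\bigoplus r_iF_i(e_i)$.

Consider case (b). For $x\in\widehat X$ let $J(x)=\{i:r_i>0\}$. For a set $I$ of indices, let $x_I$ be obtained by applying $\pr$ to the coordinates outside $I$. For parallel $x,x'$ put
\[\nu(x,x')=\bigoplus_{i\in J(x)}r_i\,\nu_i(e_i,e_i'),\qquad\delta(x,x')=\max\{r_i:x_i\ne x_i'\},\]
with $\delta(x,x)=0$. On each stratum $\{J(x)=J\}$, by induction on $|J|$, we construct a continuous semialgebraic section $F$ and an antisymmetric homotopy $H_t(x,x')$ from $\nu(x,x')$ to $F(x)-F(x')$. Both will be homogeneous of degree one in $(r_i)$. For some constants $c\ge1$ and $0<\epsilon<1$ we require:
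\begin{enumerate}
\item[(i)] $|F(x)|\le c\max r_i$, and $c^{-1}\delta(x,x')\le|H_t(x,x')|\le c\,\delta(x,x')$.
\item[(ii)] If $J=I\sqcup I'$ with both parts nonempty and $\max_Ir_i\le\epsilon\min_{I'}r_i$, then
\[F(x)=F(x_I)+F(x_{I'}),\qquad H_t(x,x')=H_t(x_I,x_I')+H_t(x_{I'},x_{I'}').\]
\end{enumerate}
For $J=\emptyset$ take zero. For the inductive step, first decrease $\epsilon$ so that $\epsilon\le1/(2c^2)$. This preserves (ii) on earlier strata.

Where a decomposition as in (ii) exists, use (ii) as the definition. If there are two, their lower parts are nested, say $I_1\subset I_2$. By induction, both definitions equal the sum of the terms for $I_1$, $I_2-I_1$ and $J-I_2$. So the definition is consistent, and $H_t$ has the right endpoints. If $x$ and $x'$ differ in a coordinate of $I'$, then
\[|H_t(x,x')|\ge(c^{-1}-c\epsilon)\,\delta(x,x')\ge\delta(x,x')/2c.\]
Otherwise the second summand of $H_t$ vanishes. So (i) holds on this region, with $2c$ in place of $c$.

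It remains to treat the radii for which consecutive values, in increasing order, have ratio at most $1/\epsilon$. Normalized by $\max r_i=1$, they form a compact semialgebraic set $D_J$. Take logarithms and work modulo translation. The largest gap between consecutive coordinates is then a continuous, positively homogeneous function which vanishes only at the origin. So $D_J$ is a ball of dimension $|J|-1$, and its boundary is exactly where $F$ and $H$ are already defined. Put
\[B_J=\prod_{i\in J}\widehat C_i\times\prod_{i\notin J}X_i.\]
The remaining part of the normalized stratum is a finite covering of $B_J\times D_J$, whose fibers $S$ are the parallelism classes. A choice of $F$ and $H$ on one class, with $H$ nonzero on distinct points, is a point in the homotopy fiber $\Phi_S$ over $\nu$. So we must extend a section of a fibration with fibers $\Phi_S$ from $B_J\times\partial D_J$ to $B_J\times D_J$. The base has dimension
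\[|J|+2(k-|J|)+(|J|-1)=2k-1\le2q-3,\]
and Lemma \ref{l:conf} gives an extension.

Using the semialgebraic Tietze theorem \cite[Section 2.6]{bcr} and polynomial approximation, replace $F$ by a nearby semialgebraic section with the same boundary values. Add to $H_t$ the resulting change in $F(x)-F(x')$, multiplied by $t$. If the approximation is close enough, $H_t$ is still nonzero on distinct points. Now extend homogeneously. Condition (i) holds for a larger $c$ by compactness, and the induction is complete.

By (i) at $t=1$, $F$ separates parallel points. It is also continuous across strata. Indeed, let $J(x)=I'$ and let $x'$ tend to $x$. Then (ii) gives $F(x')=F(x'_I)+F(x'_{I'})$ with $I=J(x')-I'$. The first term tends to zero by (i), and the second tends to $F(x)$. This proves (b).

In case (c) the dimension count fails, and we enlarge the base so that the obstruction groups vanish. For each component of $\widehat C_i$, take a simplicial classifying space, with finite skeleta, of its monodromy group. Let $K_i$ be their disjoint union. The covering $\partial\Sigma_i\to\widehat C_i$ and the locally constant function $\nu_i$ are pulled back from $K_i$, by a PL map into the $1$-skeleton. Put $K_J=\prod_{i\in J}K_i$ and $b_J=2k-|J|$.

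Run the same induction with the skeleton $K_J^{(b_J)}$ in place of $B_J$. Now $F$ takes values in $\rr^k$, and $x_I$ is obtained by forgetting coordinates. Projections are cellular, and $b_I\ge b_J+1$ for $I\subsetneq J$. So (ii) defines the boundary values over the larger complex $K_J^{(b_J+1)}$. We wish to extend them over the relative $(2k-1)$-skeleton of $K_J^{(b_J+1)}\times(D_J,\partial D_J)$, which contains $K_J^{(b_J)}\times D_J$. By Lemma \ref{l:conf}, the only obstructions lie in
\[H^{j+1}\bigl(K_J^{(b_J+1)}\times(D_J,\partial D_J);\pi_j\Phi_S\bigr)=H^{j+2-|J|}\bigl(K_J^{(b_J+1)};\pi_j\Phi_S\bigr)\]
for $j=2k-3$ and $j=2k-2$. The degrees on the right are $b_J-1$ and $b_J$. They are positive and less than $b_J+1$. On each component, these are therefore higher cohomology groups of a product $\Gamma$ of monodromy groups. As $\Gamma$ has order prime to $6$ and acts freely on $S$, they vanish by Lemma \ref{l:conf}.

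So the induction goes through. Finally, $\prod_{i\in J}\widehat C_i$ maps into the $|J|$-skeleton of $K_J$, and $|J|\le b_J$. Pulling back gives $F$ and $H$ on $\widehat X$ satisfying (i) and (ii), and we conclude as before.
\end{proof}

\section{Examples of groups}\label{s:ex}

\subsection{The Hruska--Stark--Tran and Kapovich--Kleiner groups}

We regard $X_{mn}$ as a surface complex with $C=\gamma\sqcup\gamma'$, and use the same letters for the corresponding group elements. Choose hyperbolic metrics in which the curves are geodesics with $m|\gamma|=n|\gamma'|$, and make the annulus flat. Then $\widetilde X_{mn}$ is a CAT(0) tree of convex \emph{pieces}, the lifts of the components of $\Sigma$, glued along lines.

\begin{lemma}\label{l:exbook}
The pieces adjacent to the axis of $\gamma$ extend to half-planes bounded by the axis, any three or more of which form a convex book. The element $\gamma$ permutes $m$ of the half-planes cyclically and preserves the others, of which there are two in the HST family and one in the KK family. The same holds for $\gamma'$ and $n$.
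\end{lemma}

\begin{proof}
Start with a piece adjacent to the axis, and repeatedly attach one new piece along every boundary line other than the axis. After an initial flat strip, attach a hyperbolic piece; it is preserved by the stabilizer of the strip. Every other line that occurs is separated from the axis by a hyperbolic piece, so has trivial stabilizer in $\langle\gamma\rangle$. The choices can therefore be made $\langle\gamma\rangle$-equivariantly.

Connected unions of pieces are convex. Each half-plane has a $C^{1,1}$ Riemannian metric, so its geodesics do not branch. The geodesics normal to the axis thus give coordinates $(r,s)$, where $r$ is the distance to the axis and $s$ is the nearest point. Both are $1$-Lipschitz, and a geodesic between different half-planes crosses the axis. This gives the conditions for a convex book.
\end{proof}

\begin{lemma}\label{l:exspace}
If $(*)$ fails, then $X_{mn}$ has a spacing of rank one. It can be chosen exact if $m,n\le2$, and tame if $\gcd(mn,6)=1$.
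\end{lemma}

\begin{proof}
Neither degree is divisible by $4$. There is a line bundle $V$ which is nontrivial on precisely those of $\gamma,\gamma'$ that carry an even degree. Indeed, in the HST family those curves are nonseparating, and in the KK family $m\equiv n\pmod2$. So $V$ exists on the surfaces. It extends over the annulus because it pulls back trivially to both ends.

We describe the spacing along $\gamma$, labeling the sheets of the annulus by $\zz/m$. The curve $\gamma'$ is treated in the same way.

If $m$ is odd, give the annulus one sign and the surface sheets the other. Put $\nu(a,b)=\chi(b-a)$, where $\chi$ is an odd function from the nonzero elements of $\zz/m$ to $\{\pm1\}$. If there are two surface sheets, use a constant tournament on them. This is exact for $m=1$, and meets the conditions for tameness when $\gcd(m,6)=1$.

If $m\equiv2\pmod4$, give one sign to the annulus and to one surface sheet $\infty$. Give the opposite sign to the other surface sheet, if there is one. The subgroup $2\zz/m\zz$ has odd order, so there is an odd function $\chi$ from its nonzero elements to $\{\pm1\}$. Extend $\chi$ by $1$ on the odd residues, and put
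\[\nu(a,b)=(-1)^b\chi(b-a),\qquad\nu(\infty,b)=-\nu(b,\infty)=(-1)^b.\]
This is a tournament which the monodromy $a\mapsto a+1$ reverses, so it defines a function with values in $V$. For $m=2$ we may instead use the differences of $F(\infty)=0$ and $F(a)=(-1)^a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Consider a product of $k$ of the groups, of which exactly $\ell$ satisfy $(*)$. Every factor has a book by Lemma \ref{l:exbook}. If $m$ is even, then $\gamma^{m/2}$ flips a convex book, and similarly for $n$. Theorem \ref{t:flip} gives the lower bound $3k+\ell$.

Use an exact spacing of rank two on each factor satisfying $(*)$, and Lemma \ref{l:exspace} on the others. If $\ell\ge1$, Theorem \ref{t:thick} gives the upper bound $3k+\ell$, by (a) for $k=1$ and by (b) for $k\ge2$. This proves the last statement and the value $4k$.

Now suppose that $(*)$ fails for $G=G_{mn}$. Using a spacing of rank two on just one factor shows in the same way that $\actdim(G^k)\le3k+1$. Parts (a) and (c) of Theorem \ref{t:thick} give the two cases with value $3k$.

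In the remaining cases one of the degrees exceeds $2$ and is not divisible by $4$. So an odd prime $p$ divides it. By Lemma \ref{l:exbook}, some element acts by $(1\,2\cdots p)$ on a convex book with pages $0,\dots,p$. Theorem \ref{t:two} gives $\actdim(G^2)\ge7$, and hence also $\actdim(G)\ge4$. For $k\ge3$, either $3\mid mn$ and Theorem \ref{t:three} applies, or $mn$ is even and Theorem \ref{t:sec} applies.
\end{proof}

\subsection{Baumslag--Solitar groups}

\begin{proof}[Proof of Theorem \ref{t:bs}]
Here $X$ is an annulus attached to one circle by maps of degrees $m$ and $n$. Its universal cover is the product of the Bass--Serre tree with $\rr$. Each vertex has $m$ downward and $n$ upward edges, and the scale of the factor $\rr$ depends only on the level in the tree. The edges leaving a vertex in the same direction have the same stabilizer.

Since $m,n\ge2$, every edge at the vertex fixed by $\gamma$ begins a geodesic ray which alternates between going up and going down. This ray is fixed by the stabilizer of the edge. The $\langle\gamma\rangle$-orbits of one such ray of each kind form a star $T$. The level is bounded on $T$, so $T\times\rr$ is a book. The element $\gamma$ acts on it with one cycle of length $m$ and one of length $n$. In particular, $\actdim(G^k)\ge3k$. If $v_p(m)\ne v_p(n)$, then $g_p=\gamma^{\lcm(m,n)/p}$ fixes the pages of one cycle and permutes the others in cycles of length $p$.

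Suppose $v_2(m)\ne v_2(n)$. Then $g_2$ flips a book. Either its exponent is even, or $m+n$ is odd and $[\gamma]=0$ in $H_1(G;\zz/2)$. So Theorems \ref{t:flip} and \ref{t:thick}(a) give the value $4k$.

If $m+n$ is odd, then $\gamma$ has odd order in every finite quotient of $G$, because $\gamma^m$ and $\gamma^n$ are conjugate. Let $H$ have finite index in $G$. The kernel of $H\to H_1(H;\zz/2)$ also has finite index, so it contains an odd power of $g_2$. Theorem \ref{t:flip}, applied to a finite cover of $X$, gives $\actdim(H^k)\ge4k$. Every finite index subgroup of $G^k$ contains some $H^k$, which proves (1).

For (2), give the two ends of the annulus opposite signs. Let $V$ be trivial if $m$ and $n$ are odd, and nontrivial on $\gamma$ if they are even. The tournaments in Lemma \ref{l:exspace}, with the surface sheets omitted, give a spacing of rank one, which is tame if $\gcd(mn,6)=1$. The upper bounds follow from Theorem \ref{t:thick} as before. If $v_3(m)\ne v_3(n)$, apply Theorem \ref{t:three} to $g_3$.
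\end{proof}

We have not determined the action dimension for the powers of the other Baumslag--Solitar groups, such as $BS(1,2)$ and $BS(4,12)$.

\end{document}
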